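\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\M{\overline{M}}
\def\DD{\mathfrak{D}}
\def\F{\mathcal{F}}
\def\co{\colon\thinspace}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}

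\begin{document}

\title{The F-conjecture holds for almost all divisors on $\M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F-conjecture, which predicted a polyhedral description of the ample cone of $\M_g$, was
recently disproved by Alexeev. We prove that the prediction is asymptotically correct in
volume. Among the F-nef divisors $\lambda-\sum b_i\delta_i$ on $\M_g$, those that are not ample
occupy a proportion that is exponentially small in $g$, and this exponential order is sharp.
The results hold in every characteristic different from $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\M_g$ be the moduli space of stable curves of genus $g\geq 4$, and put
$N:=\lfloor g/2\rfloor$. The classes $\lambda,\delta_0,\dots,\delta_N$ form a basis of
$\Pic(\M_g)\otimes\RR$. The following problem goes back to Mumford.

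\begin{question}\label{Q1}
Which divisors $a\lambda-\sum_{i=0}^N b_i\delta_i$ are ample?
\end{question}

A divisor is \emph{F-nef} if it has non-negative degree on every one-dimensional boundary
stratum, or \emph{F-curve}. This is an explicit finite system of linear inequalities, first
written down by Faber \cite{Faber}. The \emph{F-conjecture} \cite[Conjecture 0.2]{GKM} asserted
that every F-nef divisor is nef, and for a long time it was the expected answer to
Question \ref{Q1}. Alexeev has now shown that it fails on $\M_{0,n}$ for large $n$, in
characteristic $0$ \cite{Ale0} and in positive characteristic \cite{Alep}. By a theorem of
Fedorchuk and Mellit \cite{FM}, it therefore fails on $\M_g$ for some $g$. It remains to
understand how much of the proposed answer survives.

\begin{question}\label{Q2}
How much of the cone of F-nef divisors on $\M_g$ is ample when $g$ is large?
\end{question}

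\subsection{Known positive results}\label{S:known}
These are of two kinds. Results of the first kind treat all divisors in bounded genus. Gibney,
Keel, and Morrison \cite{GKM} reduced the conjecture to symmetric divisors on $\M_{0,g}$. It was
then verified for $g\leq 24$ by Gibney \cite{Gib}, for $g\leq 44$ by Fedorchuk and Mellit
\cite{FM}, and for $g\leq 80$ by Fedorchuk (see \cite[\S1.1]{Ale0}).

Results of the second kind treat some divisors in every genus. Gibney \cite{Gib} derived
numerical nefness criteria from the ray theorem of Keel and McKernan \cite{KMc}. Fedorchuk
\cite{Fed} recast F-nef divisors as functions on cyclic groups, and gave criteria for nefness
and semiampleness that hold in all characteristics. Each such criterion describes a subcone of
the F-nef cone. To our knowledge, none of these subcones was known to occupy a proportion of the
F-nef cone that stays bounded away from $0$ as $g$ grows.

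\subsection{Our results}\label{S:results}
A non-zero F-nef divisor on $\M_g$ has a positive coefficient of $\lambda$. The F-nef cone is
thus the cone over the \emph{Faber polytope}
\[
P_g:=\Bigl\{\lambda-\sum_{i=0}^N b_i\delta_i \ \text{ F-nef}\Bigr\},
\]
which we equip with the Lebesgue measure in the coordinates $b_0,\dots,b_N$. Our main result
answers Question \ref{Q2}.

\begin{theorem}\label{T:main}
There are constants $C>c>0$ such that, for all sufficiently large $g$,
\[
e^{-Cg}\leq \frac{\vol\bigl(P_g\setminus \Amp(\M_g)\bigr)}{\vol(P_g)}\leq e^{-cg}.
\]
\end{theorem}

So the F-conjecture fails in every large genus, and yet a random F-nef divisor is ample with
overwhelming probability. For the upper bound we exhibit an explicit polytope of nef divisors
that fills almost all of $P_g$. This answers Question \ref{Q1} up to a set of exponentially
small relative volume.

\begin{theorem}\label{T:explicit}
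Consider the inequalities
\begin{equation}\label{E:extra}
b_i\geq \Bigl(1.498-3.98\,\frac{i(g-i)}{g^2}\Bigr)b_0,\qquad i=1,\dots,N.
\end{equation}
\begin{enumerate}
\item Every divisor in $P_g$ that satisfies \eqref{E:extra} is nef.
\item There is a constant $c>0$ such that, for all sufficiently large $g$, the divisors in $P_g$
that violate \eqref{E:extra} form a set of volume at most $e^{-cg}\vol(P_g)$.
\end{enumerate}
\end{theorem}

In characteristic $0$, part (1) follows from the results of Keel--McKernan and Gibney. We give a
proof that works in every characteristic in Section \ref{S:nefness}. The substance of the
theorem is part (2). We do not compute the constants $c$ and $C$, and we make no claim about
$\M_{g,n}$ with $n>0$.

Part (2) resembles the theorem that a typical finite metric space of diameter at most $2$ has
all distances at least $1-o(1)$ \cite{KMPS}, and we borrow from \cite{BW} the idea of
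approaching such problems with hypergraph containers. There are two additional difficulties here.
First, the Faber polytope has no group of symmetries that makes its coordinates
interchangeable, and we know no explicit model for its typical point. Second, nefness can be
destroyed by a bounded number of coefficients, so we must control every $b_i$, and not only
most of them.

In Section \ref{S:profiles}, we cover the polytope by subexponentially many boxes, each of which
satisfies most of Faber's inequalities. A smoothing argument then repairs the remaining
inequalities with a negligible loss of volume. It follows that each single coefficient of a
typical divisor is compatible with the extreme values that its box allows for the other
coefficients. In Section \ref{S:lower}, we turn this compatibility into a numerical lower bound,
using only the volume of the box. Section \ref{S:proofs} completes the proofs.

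\subsubsection*{Notation and conventions}
We work over an algebraically closed field of characteristic different from $2$. This
restriction is needed only for the results quoted from \cite{GKM}. Divisors have real
coefficients.

A \emph{composition} of an integer $\ell$ is an ordered tuple $x=(x_1,\dots,x_k)$ of positive
integers with sum $\ell$. A \emph{real composition} is defined in the same way with positive
real entries. We write $x_I:=\sum_{i\in I}x_i$. We set $\TT:=\RR/\ZZ$ and $A(x):=x(1-x)$ for
$0\leq x\leq 1$.

\section{Preliminaries}

\subsection{Divisors on $\M_{0,n}$}\label{S:M0n}
Let $h$ be a real function on the non-empty proper subsets of $[n]:=\{1,\dots,n\}$ that is
invariant under taking complements. Following \cite{Fed}, we set
\[
\DD(h):=\sum_{i=1}^n h(\{i\})\psi_i-\sum_{I,J}h(I)\Delta_{I,J}.
\]
We use the following standard facts; see \cite{Keel}, \cite{KMc}, and \cite[\S\S2--3]{Fed}.
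\begin{enumerate}
\item The boundary divisors span $\Pic(\M_{0,n})$, the classes $\psi_i$ are nef, and
$K_{\M_{0,n}}=\sum\psi_i-2\sum\Delta_{I,J}$.
\item For distinct $i,j,k,l$, the sums of the boundary divisors that separate $ij|kl$, $ik|jl$,
and $il|jk$, respectively, are linearly equivalent and pairwise disjoint.
\item $\DD(h)=0$ for $h(I)=|I|(n-|I|)$.
\item The pullback of $\DD(h)$ under the attaching morphism $\M_{0,k}\to\M_{0,n}$ given by a
partition $[n]=I_1\sqcup\dots\sqcup I_k$ is $\DD(h')$, where $h'(J)=h(\bigcup_{j\in J}I_j)$. The
restriction of $\DD(h)$ to a boundary divisor is the exterior product of two such pullbacks.
\end{enumerate}

\subsection{The Faber polytope}\label{S:Faber}
We identify $\RR^N$ with the space of even functions $f\co\ZZ_g\to\RR$ with $f(0)=0$. For even
functions $L,U$ and a composition $x$ of $g$ with three or four parts, put
\begin{align*}
\langle L,U;x_1,x_2,x_3\rangle&:=L(x_1)+L(x_2)-U(x_3),\\
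\langle L,U;x_1,x_2,x_3,x_4\rangle&:=\sum_{i=1}^4L(x_i)-U(x_1+x_2)-U(x_1+x_3)-U(x_2+x_3).
\end{align*}
The same notation applies to even functions on $\TT$ and real compositions of $1$. Define
\[
\F_g:=\{f\in\RR^N\mid \langle f,f;x\rangle\geq 0\text{ for all such }x\},
\qquad Q_g:=\F_g\cap[0,1]^N.
\]
By \cite[Theorem 2.1]{GKM}, the divisor $a\lambda-\sum b_i\delta_i$ is F-nef if and only if
\[
a-12b_0+b_1\geq 0,\qquad 0\leq b_i\leq 2b_0\ \ (1\leq i\leq N),\qquad (b_1,\dots,b_N)\in\F_g.
\]
Thus the points of $P_g$ are given by $b_i=2b_0f(i)$, where $f\in Q_g$ and
$0\leq 2b_0\leq 1/(6-f(1))$. Integrating over $b_0$, we see that the Lebesgue measure on $P_g$
pushes forward to a constant multiple of the measure
\[
\mu(X):=\int_X\bigl(6-f(1)\bigr)^{-(N+1)}\,df,\qquad X\subset Q_g.
\]

Let $\M_{0,g}\to\M_g$ be the morphism that attaches a fixed curve of genus $1$ at each marked
point. It pulls back $D=\lambda-\sum b_i\delta_i$ to $2b_0\DD(f)$, where $\DD(f)$ denotes the
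divisor of the function $I\mapsto f(|I|)$.

\begin{theorem}[{\cite[Theorem 0.3]{GKM}}]\label{T:bridge}
An F-nef divisor on $\M_g$ is nef if and only if its pullback to $\M_{0,g}$ is nef.
\end{theorem}

\begin{example}\label{E:cube}
The cone $\F_g$ contains the cube $[3,4]^N$, so $Q_g$ contains $[3/4,1]^N$. Restricting to
$f(1)\geq 1-1/N$, we obtain
\begin{equation}\label{E:total}
\mu(Q_g)\geq 20^{-N}e^{-o(g)}.
\end{equation}
This cube is not a model for a typical point of $Q_g$. For instance, $Q_g$ also contains its
translate by the function $-tA(i/g)$ for every $0\leq t\leq 1$.
\end{example}

\subsection{Hypergraph containers}
A set of vertices in a hypergraph is \emph{independent} if it contains no edge. Let $d_j$ denote
the largest number of edges that contain a given set of $j$ vertices.

\begin{theorem}[\cite{BMS}; see also \cite{ST}]\label{T:containers}
Given an integer $r$ and $\gamma,\delta>0$, there is a constant $C$ with the following property.
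Suppose that an $r$-uniform hypergraph has $v$ vertices and $e>0$ edges, and that for some
$0<\tau<1$ we have $d_j\leq\gamma\tau^{j-1}e/v$ for $j=1,\dots,r$. Then there are at most
$\sum_{s\leq C\tau v}\binom vs$ sets of vertices, called containers, such that every independent
set lies in a container and every container spans at most $(\delta+C\tau)e$ edges.
\end{theorem}

This is \cite[Theorem 2.2]{BMS} applied to the family of vertex sets that span at least
$\delta e$ edges, with each fingerprint added to its container.

\section{A nefness criterion}\label{S:nefness}

\subsection{Functions with values in $[m,2m]$}
In characteristic $0$, the next proposition is a consequence of \cite[Theorem 1.2]{KMc}; see
\cite{Gib}. Our proof adapts the argument of Keel and McKernan.

\begin{prop}\label{P:ratio}
Suppose that $m\leq h\leq 2m$ for some $m>0$. If $\DD(h)$ is F-nef on $\M_{0,n}$, then it is nef.
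\end{prop}

\begin{proof}
We may take $m=1$. For $n\leq5$ the F-curves generate the cone of curves, so let $n\geq 6$. By
induction and \S\ref{S:M0n}(4), the divisor $D:=\DD(h)$ is nef on the boundary. Moreover,
\[
D-K_{\M_{0,n}}=\sum\bigl(h(\{i\})-1\bigr)\psi_i+\sum\bigl(2-h(I)\bigr)\Delta_{I,J}
\]
is non-negative on all irreducible curves that meet $M_{0,n}$.

Suppose that $D$ is negative on an extremal ray $R$ of the closed cone of curves. This cone is
the sum of the closed cone generated by the curves in the boundary and the closed cone generated
by the irreducible curves that meet $M_{0,n}$. The ray $R$ must lie in the second summand, so it
is $K$-negative. By Mori's cone theorem \cite[III.1.2]{Kol}, it is spanned by a rational curve
$\Gamma$. No curve with class in $R$ lies in the boundary.

At the normalization of $\Gamma$, the scheme $\Hom(\PP^1,\M_{0,n})$ has dimension at least
$-K\cdot\Gamma+n-3\geq4$ \cite[II.1.2]{Kol}. Hence $\Gamma$ moves. We obtain a smooth projective
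surface $S$, fibered over a curve with generic fiber $\PP^1$, and a generically finite morphism
$\pi\co S\to\M_{0,n}$ that sends the fiber class $F$ to the class of $\Gamma$. Since $R$ is
extremal, every component of a fiber is either contracted by $\pi$ or mapped to a curve with
class in $R$.

For a boundary divisor $\Delta$ with $\Delta\cdot\Gamma>0$, put
$\xi_\Delta:=\pi^*\Delta/(\Delta\cdot\Gamma)$. All these classes have the same degree on each
component of each fiber. The components of the fibers span the hyperplane $F^\perp$ in $N^1(S)$,
so any two classes $\xi_\Delta$ differ by a multiple of $F$. By \S\ref{S:M0n}(2), $\Delta$ is
one of three pairwise disjoint boundary divisors of positive degree on $\Gamma$. Write the
corresponding classes as $\xi_\Delta$, $\xi_\Delta+\alpha F$, and $\xi_\Delta+\beta F$. Since
$\xi_\Delta\cdot F=1$, disjointness gives
\[
\xi_\Delta^2+\alpha=\xi_\Delta^2+\beta=\xi_\Delta^2+\alpha+\beta=0.
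\]
Thus $\xi_\Delta^2=0$ for every such $\Delta$. It follows that all $\xi_\Delta$ are equal to a
single numerical class $\xi$ with $\xi^2=0$.

If instead $\Delta\cdot\Gamma=0$, then $\pi^*\Delta$ is effective and has degree $0$ on every
component of every fiber. By Zariski's lemma, its support is a union of fibers. No fiber maps
into the boundary, so $\pi^*\Delta=0$. We conclude that the pullback of an ample divisor is a
multiple of $\xi$. This is impossible, because $\pi$ is generically finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}(1)]
If $b_0=0$, the divisor is $\lambda$, which is nef. Otherwise, \eqref{E:extra} says that the
associated $f\in Q_g$ satisfies
\begin{equation}\label{E:good}
f(i)\geq 0.749-1.99\,A(i/g),\qquad i=1,\dots,N.
\end{equation}
The function $f(i)+1.99A(i/g)$ then takes values in $[0.749,\,1.4975]$, and it defines the same
F-nef divisor on $\M_{0,g}$ as $f$ by \S\ref{S:M0n}(3). Now apply Proposition \ref{P:ratio} and
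Theorem \ref{T:bridge}.
\end{proof}

\section{Profiles}\label{S:profiles}

\subsection{A partition of $Q_g$}
The \emph{profile} of a non-empty set $X\subset Q_g$ is the pair of even functions
\[
L(i):=\inf_{f\in X}f(i),\qquad U(i):=\sup_{f\in X}f(i).
\]

\begin{prop}\label{P:cells}
There are numbers $\eta_g\to0$ and partitions of $Q_g$ into at most $e^{\eta_gg}$ non-empty
measurable sets, whose profiles satisfy:
\begin{enumerate}
\item $U(1)-L(1)\leq\eta_g$.
\item For $k=3,4$, we have $\langle L,U;x\rangle\geq-\eta_g$ for all but at most $\eta_gg^{k-1}$
compositions $x$ of $g$ with $k$ parts.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $M\geq2$ and $\delta>0$. Implied constants depend only on $M$. The expression
$\langle L,U;x\rangle$ has $3$ terms for $k=3$ and $7$ terms for $k=4$. Using evenness, we regard
their arguments as elements of $[N]$. Call $x$ \emph{generic} if these arguments are distinct.
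All but $O(g^{k-2})$ compositions are generic.

Define a hypergraph $H_k$ on $[N]\times\{0,\dots,M\}$ as follows. Take a generic $x$ with $k$
parts. Assign a level $p\in\{0,\dots,M\}$ to each argument of $L$, and a level
$q\in\{0,\dots,M\}$ to each argument of $U$. The resulting vertices form an edge if
$\sum(p+1)\leq\sum q$. For $f\in Q_g$, the set
$I_f:=\{(i,\lfloor Mf(i)\rfloor)\mid i\in[N]\}$ is independent, because an edge in it would give
$\langle f,f;x\rangle<0$.

Every generic $x$ gives at least one edge, and an edge comes from $O(1)$ compositions. So the
number of edges of $H_k$ has order $g^{k-1}$. As affine functions of $x_1,\dots,x_{k-1}$, any two
of the arguments have independent linear parts. Hence $d_1=O(g^{k-2})$ and $d_j=O(g^{k-3})$ for
$j\geq2$. Theorem \ref{T:containers} applies with $\tau=g^{-1/6}$. For large $g$, it gives
$e^{o(g)}$ containers, each spanning $O(\delta g^{k-1})$ edges.

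Partition $Q_g$ according to the value $\lfloor Mf(1)\rfloor$ and to a choice of containers for
$I_f$ in $H_3$ and $H_4$. Let $X$ be a part, with profile $(L,U)$. Then $U(1)-L(1)\leq1/M$. Among
the levels $\lfloor Mf(i)\rfloor$ with $f\in X$, the lowest is at most $ML(i)$ and the highest is
at least $MU(i)-1$. Hence each generic $x$ with $\langle L,U;x\rangle<-7/M$ gives an edge of the
container. The number of compositions with $\langle L,U;x\rangle<-7/M$ is therefore
$O(\delta g^{k-1}+g^{k-2})$. Choosing $\delta$ small in terms of $M$, and then letting $M$ grow
slowly with $g$, finishes the proof.
\end{proof}

We fix these partitions and call their parts \emph{cells}. For even functions $L\leq U$ on
$\ZZ_g$ and a number $y$, define
\[
K(L,U,y):=\Bigl\{f\in\prod_{i=2}^{N-1}[L(i),U(i)]\ \Big|\ f(i)+f(i+1)\geq y
\text{ for }2\leq i\leq N-2\Bigr\}.
\]
For a cell $X$ with profile $(L,U)$, we put
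\[
y:=L(1),\qquad K_X:=K(L,U,y),\qquad W(X):=(6-y)^{-(N+1)}\vol(K_X).
\]
The composition $(i,g-i-1,1)$ shows that $f(i)+f(i+1)\geq f(1)$ on $Q_g$. So the projection of
$X$ to the coordinates $2,\dots,N-1$ lies in $K_X$, and
\begin{equation}\label{E:adjacent}
L(i)+U(j)\geq y\quad\text{for adjacent } i,j\in\{2,\dots,N-1\}.
\end{equation}
These particular inequalities have to be retained because the density of $\mu$ depends
exponentially on $f(1)$.

\subsection{Limit profiles}
We view a function $h$ on $\ZZ_g$ as the step function on $\TT$ that equals $h(i)$ within
distance $1/(2g)$ of $i/g$. Any uniformly bounded sequence of such functions has a weak-$*$
convergent subsequence in $L^\infty(\TT)$.

\begin{lemma}\label{L:limit}
Let $g\to\infty$ along a sequence, and let $\ell_g\leq g$ be integers with $\ell_g/g\to\ell>0$.
Let $I_1,\dots,I_r$ be non-empty proper subsets of $[k]$. Let $h_{j,g}$ be uniformly bounded
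functions on $\ZZ_g$ with weak-$*$ limits $h_j$, and let $z_g\to z$. Suppose that for every
$\theta>0$ and all large $g$, the inequality
\[
\sum_{j=1}^rh_{j,g}(x_{I_j})\leq z_g+\theta
\]
fails for at most $\theta g^{k-1}$ compositions $x$ of $\ell_g$ with $k$ parts. Then
$\sum_jh_j(x_{I_j})\leq z$ for almost every real composition $x$ of $\ell$ with $k$ parts.
\end{lemma}

\begin{proof}
Take a continuous function $\chi(x_1,\dots,x_{k-1})\geq0$ with compact support in the open
simplex of real compositions of $\ell$. Multiply $\sum_jh_{j,g}(x_{I_j})-z_g$ by
$g^{1-k}\chi(x/g)$ and sum over the compositions of $\ell_g$. By assumption, the upper limit of
the result is at most $0$. In the $j$-th term, sum first over the compositions with a given
value of $x_{I_j}$. This pairs $h_{j,g}$ with Riemann sums that converge uniformly to a marginal
of $\chi$. Hence the result converges to $\int\chi\cdot\bigl(\sum_jh_j(x_{I_j})-z\bigr)$, and the
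claim follows.
\end{proof}

\begin{definition}
A \emph{limit profile} is a pair of even measurable functions $0\leq L\leq U\leq1$ on $\TT$ such
that $\langle L,U;x\rangle\geq0$ for almost every real composition $x$ of $1$ with three parts,
and for almost every one with four parts.
\end{definition}

By Proposition \ref{P:cells} and Lemma \ref{L:limit}, a weak-$*$ limit of profiles of cells, as
$g\to\infty$, is a limit profile.

\subsection{Smoothing}
We want to replace ``almost every'' by ``every'' by means of a convolution. The same kernel must
be used for $L$ and $U$, so that the inequality $L\leq U$ survives. However, when a composition
is perturbed, the arguments in $\langle L,U;x\rangle$ move by different amounts. A kernel that is
nearly invariant under dilations does not see these differences.

\begin{lemma}[Smoothing Lemma]\label{L:smoothing}
For every $\eta>0$ there is an even probability density $\rho$ on $\TT$ such that
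\[
\langle L*\rho,\,U*\rho;\,x\rangle\geq-\eta
\]
for every limit profile $(L,U)$ and every real composition $x$ of $1$ with three or four parts.
\end{lemma}

\begin{proof}
For a large number $\Lambda$, let $S:=[e^{-\Lambda}/40,\,1/40]$, and define $\rho$ by
\[
(h*\rho)(t)=\frac1\Lambda\int_S\frac{h(t+s)+h(t-s)}2\,\frac{ds}s.
\]
All implied constants below are absolute. Fix $x$ with $k$ parts. Renumber the parts so that
$x_1\leq\dots\leq x_k$, and put $x_0:=0$. By evenness, each term of $\langle L,U;x\rangle$ has
the form $\pm h(x_I)$, where $h\in\{L,U\}$ and $\emptyset\neq I\subset[k-1]$. The intervals
\[
S_j:=S\cap[6x_j,\,x_{j+1}/10],\qquad 0\leq j\leq k-1,
\]
some of which may be empty, are disjoint. They cover $S$ up to a set of $ds/s$-measure $O(1)$.

Fix $j$. Define two vectors $v^+,v^-\in\RR^k$ with coordinate sum $0$ by
\[
v_i^\pm=1\ \text{ for } i\leq j,\qquad v_i^\pm=\pm3\ \text{ for } j<i<k.
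\]
For $\emptyset\neq I\subset[k-1]$ we have $1/2<|v_I^\pm|<10$. The sign of $v_I^\pm$ is $+$ if
$I\subset[j]$, and is $\pm$ otherwise. It follows that $x+sv^\pm$ is a real composition for all
$s\in S_j$. These properties persist under a small perturbation of $v^\pm$ within the vectors of
sum $0$. By Fubini's theorem in polar coordinates centered at $x$, we can choose the perturbation
so that
\begin{equation}\label{E:ray}
\langle L,U;x+sv^\pm\rangle\geq0\quad\text{for almost every }s\in S_j.
\end{equation}

Rescaling $s$ gives
\[
\int_{S_j}h(x_I+sv_I^\pm)\,\frac{ds}s=\int_{S_j}h\bigl(x_I+\sgn(v_I^\pm)s\bigr)\,\frac{ds}s+O(1).
\]
If $I\subset[j]$, the sign on the right is immaterial. Indeed, in this case $x_I\leq s/2$ on
$S_j$, and $h(x_I\pm s)=h(u)$ for $u=s\pm x_I$. We have $|1/s-1/u|\leq2x_I/s^2$, which has
integral at most $1$ over $S_j$, and $1/2\leq u/s\leq 3/2$. So both signs give
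$\int_{S_j}h(u)\,du/u+O(1)$. For every $I$, we conclude that
\[
\int_{S_j}\bigl(h(x_I+sv_I^+)+h(x_I+sv_I^-)\bigr)\frac{ds}s
=\int_{S_j}\bigl(h(x_I+s)+h(x_I-s)\bigr)\frac{ds}s+O(1).
\]
Integrating \eqref{E:ray} over $S_j$, and summing over both signs and all $j$, we obtain
$\langle L*\rho,U*\rho;x\rangle\geq-O(1/\Lambda)$.
\end{proof}

\subsection{The volume of a profile}
The set $K_X$ may be much larger than the cell $X$. Nevertheless, it is never much larger than
the whole polytope.

\begin{prop}\label{P:volume}
We have $W(X)\leq e^{o(g)}\mu(Q_g)$, uniformly over all cells $X\subset Q_g$.
\end{prop}

\begin{proof}
It suffices to prove the bound along a sequence of cells $X=X_g$ whose profiles $(L,U)$ converge
weak-$*$ to a limit profile. Fix $\eta>0$, and take $\rho$ from Lemma \ref{L:smoothing}.

Define $(\widetilde L,\widetilde U)$ by changing the values of $(L,U)$ to $(1,2)$ at
$0,\pm1,\pm N\in\ZZ_g$. This does not affect the weak-$*$ limit. Since $y\leq1$, the inequality
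\eqref{E:adjacent} holds for $(\widetilde L,\widetilde U)$ and all adjacent $i,j\in\ZZ_g$. Set
\[
L'(i):=(\widetilde L*\rho)(i/g),\qquad U'(i):=(\widetilde U*\rho)(i/g).
\]
These functions are even, and $(L',U')$ is a convex combination of cyclic translates of
$(\widetilde L,\widetilde U)$. Hence $L'\geq0$, $0\leq U'-L'\leq1$, and $(L',U')$ satisfies
\eqref{E:adjacent} for all adjacent $i,j\in\ZZ_g$. Convolution with $\rho$ turns bounded weak-$*$
convergence into uniform convergence. So for large $g$,
\begin{equation}\label{E:repaired}
U'\leq1+\eta,\qquad\langle L',U';x\rangle\geq-8\eta\ \text{ for all compositions $x$ with three
or four parts}.
\end{equation}

We next compare volumes. Let $Z(L',U')$ be the set of all $f\co\ZZ_g\to\RR$, not necessarily
even, with $L'\leq f\leq U'$ and $f(i)+f(i+1)\geq y$ for all $i\in\ZZ_g$. Define
$Z(\widetilde L,\widetilde U)$ in the same way. The first set contains a Minkowski convex
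combination of cyclic shifts of the second. By the Brunn--Minkowski inequality,
\[
\vol K(L',U',y)^2\geq\vol Z(L',U')\geq\vol Z(\widetilde L,\widetilde U)=\vol(K_X)^2.
\]

Extend each $f\in K(L',U',y)$ to an element of $\RR^N$ by $f(1):=\max\{y,U'(1)\}$ and
$f(N):=U'(N)$. Then $f(i)+f(i+1)\geq y$ for all $1\leq i\leq g-2$, where we use
\eqref{E:adjacent} near $N$. We claim that $\langle f,f;x\rangle\geq-8\eta$ for all $x$. On
$\ZZ_g\setminus\{0\}$ we have $f\geq L'$, and also $f\leq U'$ away from $\pm1$. The value $f(1)$
occurs with a minus sign only for $x=(i,g-i-1,1)$. For this $x$, the sum $f(i)+f(i+1)$ is at
least $y$, and it is at least $U'(1)-8\eta$ by \eqref{E:repaired}. For all other $x$, the claim
is immediate from \eqref{E:repaired}.

Thus $f+8\eta\in\F_g$, and so $f+\eta[11,12]^N\subset\F_g$ by Example \ref{E:cube}. The union of
these cubes lies in $[0,1+13\eta]^N$ and has volume at least $\eta^2\vol(K_X)$. Dividing by
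$1+13\eta$, we obtain a subset of $Q_g$ on which the first coordinate is at least $y-2\eta$.
Therefore
\[
\mu(Q_g)\geq\eta^2(1+13\eta)^{-N}(6-y+2\eta)^{-(N+1)}\vol(K_X)\geq\eta^2e^{-14\eta g}\,W(X).
\]
Since $\eta$ was arbitrary, we are done.
\end{proof}

\subsection{Inequalities involving a fixed index}
For a composition or a real composition $x$ of $\ell$ with two or three parts, set
\[
E(L,U;x_1,x_2):=U(x_2)-L(x_1),\qquad
E(L,U;x_1,x_2,x_3):=\sum_{i=1}^3\bigl(U(\ell-x_i)-L(x_i)\bigr).
\]
If $f\in Q_g$ and $x$ is a composition of $g-a$, then $E(f,f;x)\leq f(a)$. We show that
typically the same holds, for most $x$, with $(f,f)$ replaced by the profile of the cell of $f$.

\begin{lemma}\label{L:index}
For every $0<\theta<1$ there is $c>0$ such that the following holds for all large $g$. Let $X$ be
a cell with profile $(L,U)$, and let $1\leq a\leq g-1$, $z\in\RR$, and $k\in\{2,3\}$. Suppose
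that $E(L,U;x)>z+\theta$ for at least $\theta g^{k-1}$ compositions $x$ of $g-a$ with $k$ parts.
Then
\[
\mu\bigl(\{f\in X\mid f(a)\leq z\}\bigr)\leq e^{-cg}\,W(X).
\]
\end{lemma}

\begin{proof}
We may assume that $\vol(K_X)>0$. Regard the arguments in $E(L,U;x)$ as elements of $[N]$, and
call the arguments of $L$ \emph{low}. Discard $x$ if some argument lies outside $[3,N-2]$, if two
arguments coincide, or if two low arguments are adjacent. This discards $O(g^{k-2})$
compositions, uniformly in $a$. Each element of $[N]$ is an argument of $O(g^{k-2})$
compositions. So we can greedily select at least $c_1g$ of the remaining $x$ with
$E(L,U;x)>z+\theta$, where $c_1=c_1(\theta)>0$, such that arguments of different selected $x$
differ by at least $4$.

For a selected $x$, let $T_x$ consist of its arguments and their neighbors, so that
$|T_x|\leq18$. Choose $f\in K_X$ uniformly at random, and condition on its coordinates outside
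$\bigcup T_x$. The restrictions $f|_{T_x}$ are then independent. Each is uniformly distributed
on the subset of a box $\prod_{i\in T_x}[U(i)-e_i,\,U(i)]$ cut out by the inequalities
$f(i)+f(j)\geq y$ for adjacent $i,j\in T_x$. Here $0<e_i\leq U(i)-L(i)$ almost surely, with
$e_i=U(i)-L(i)$ if $i$ is low.

Put $\vartheta:=\theta/9$. Let $J_i\subset[U(i)-e_i,\,U(i)]$ be the interval of length
$\vartheta e_i$ with left endpoint
\[
\min\{L(i)+\vartheta,\ U(i)-\vartheta e_i\}\ \text{ if $i$ is low},\qquad
U(i)-\vartheta e_i\ \text{ otherwise}.
\]
We claim that $f(i)+f(j)\geq y$ on $\prod J_i$, for adjacent $i,j\in T_x$. We may assume that $j$
is not low. If the left endpoint of $J_i$ is $L(i)+\vartheta$, then
$f(i)+f(j)\geq L(i)+U(j)\geq y$ by \eqref{E:adjacent}. Otherwise
\[
f(i)+f(j)\geq U(i)+U(j)-\vartheta(e_i+e_j)\geq y,
\]
because \eqref{E:adjacent} gives $U(i)+U(j)-y\geq\max\{e_i,e_j\}$.

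Hence $f|_{T_x}\in\prod J_i$ with conditional probability at least $\vartheta^{18}$. In that
event, $E(f,f;x)\geq E(L,U;x)-9\vartheta>z$. Consequently, the projection of
$\{f\in X\mid f(a)\leq z\}$ occupies at most the fraction $(1-\vartheta^{18})^{c_1g}$ of $K_X$.
By Proposition \ref{P:cells}(1), the density of $\mu$ on $X$ is at most
$e^{o(g)}(6-y)^{-(N+1)}$. The lemma follows.
\end{proof}

\section{A lower bound for large limit profiles}\label{S:lower}

\subsection{Admissible values}
Throughout this section, $(L,U)$ is a limit profile, $\eps:=U-L$, and we assume that
\begin{equation}\label{E:large}
\int_\TT\log\eps\geq-\log4.
\end{equation}

\begin{definition}
A number $z$ is \emph{admissible at} $\alpha\in[0,1/2]$ if, for each positive
$\ell\in\{\alpha,1-\alpha\}$ and for $k=2,3$, we have $E(L,U;x)\leq z$ for almost every real
composition $x$ of $\ell$ with $k$ parts.
\end{definition}

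Put $G_\ell(t):=U(\ell-t)-L(t)$. Admissibility says that, almost everywhere,
\begin{equation}\label{E:G}
G_\ell(t)\leq z\ \ (0<t<\ell),\qquad
G_\ell(x_1)+G_\ell(x_2)+G_\ell(x_3)\leq z\ \ (x_1+x_2+x_3=\ell).
\end{equation}

\begin{lemma}\label{L:floor}
We have $L\geq9/20$ almost everywhere.
\end{lemma}

\begin{proof}
By Fubini's theorem, $L(\alpha)$ is admissible at $\alpha$ for almost every $\alpha$. So it
suffices to show that every admissible $z$ is at least $9/20$.

Let $u_1,u_2,u_3\in\RR^3$ be unit vectors with sum $0$, and let $\omega$ be a uniformly random
unit vector. Put $x_i:=\ell(1+\omega\cdot u_i)/3$. This is an absolutely continuous distribution
on the real compositions of $\ell$. By Archimedes' theorem, each $x_i$ is uniform on
$[0,2\ell/3]$. Averaging \eqref{E:G} gives
\[
\int_0^{2\ell/3}G_\ell\leq\frac{2\ell z}9,\qquad\int_{2\ell/3}^\ell G_\ell\leq\frac{\ell z}3.
\]
Hence $\int_0^\ell\eps=\int_0^\ell G_\ell\leq5\ell z/9$. Adding these bounds for $\ell=\alpha$
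and $\ell=1-\alpha$, and using that $\eps$ is even, we get $\int_\TT\eps\leq5z/9$. On the other
hand, $\int_\TT\eps\geq1/4$ by \eqref{E:large} and Jensen's inequality.
\end{proof}

\subsection{The main inequality}

\begin{prop}\label{P:bound}
If $z$ is admissible at $\alpha$, then $z\geq0.75-1.9875\,A(\alpha)$.
\end{prop}

\begin{proof}
We average the second inequality of \eqref{E:G} over the uniform distribution on the simplex,
whose marginals have density $2(\ell-t)/\ell^2$. This gives
\[
\ell z\geq6\int_0^\ell\Bigl(\frac t\ell\,U(t)-\Bigl(1-\frac t\ell\Bigr)L(t)\Bigr)dt.
\]
If $\alpha=0$, we symmetrize under $t\mapsto1-t$ and find $z\geq3\int\eps\geq3/4$. Suppose that
$\alpha>0$, and write $A=A(\alpha)$. Adding the inequalities for $\ell=\alpha$ and
$\ell=1-\alpha$, and symmetrizing, we obtain
\[
z\geq3\int_0^1\bigl(\eps+w\cdot(U+L)\bigr),\qquad\text{where }\
w(t):=\frac{\min\{t,1-t,\alpha\}}A-1.
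\]
The positive and negative parts of $w$ both have integral $A$. Where $w>0$ we use
$U+L\geq\eps+9/10$, which holds by Lemma \ref{L:floor}. Where $w<0$ we use $U+L\leq2-\eps$.
Together with Jensen's inequality and \eqref{E:large}, this gives
\begin{equation}\label{E:z}
z\geq3\int_0^1(1+|w|)\,\eps-\frac{33}{10}A\geq\frac34e^{B}-\frac{33}{10}A,
\end{equation}
where
\[
B:=\int_0^1\log(1+|w|)=4A\log2-2\alpha-\log(1-\alpha).
\]

We claim that $B\geq\log(1+u)$, where $u:=7A/4\leq7/16$. We have $4\log2>11/4$ and
$\alpha=A+\alpha^2$. Using four terms of the series for $-\log(1-\alpha)$, we find
\[
B\geq u-\alpha^2\Bigl(\frac12-\frac\alpha3-\frac{\alpha^2}4\Bigr).
\]
On the other hand,
\[
\log(1+u)\leq u-\frac{u^2}2+\frac{u^3}3\leq u-\frac{17}{48}u^2
\leq u-\frac{13}{12}\alpha^2(1-\alpha)^2.
\]
The claim now follows from
\[
\frac{13}{12}(1-\alpha)^2-\Bigl(\frac12-\frac\alpha3-\frac{\alpha^2}4\Bigr)
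=\frac{(1-2\alpha)(7-8\alpha)}{12}\geq0.
\]
Substituting in \eqref{E:z}, we obtain
$z\geq\frac34+\frac{21}{16}A-\frac{33}{10}A=0.75-1.9875A$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Almost all F-nef divisors are ample}

\begin{proof}[Proof of Theorem \ref{T:explicit}(2)]
Suppose that the statement is false. Then, along a sequence $g\to\infty$, the set of $f\in Q_g$
that violate \eqref{E:good} has measure at least $e^{-o(g)}\mu(Q_g)$. There are $e^{o(g)}$ cells
and $N$ indices. So there are a cell $X_g$ and an index $a_g\in[N]$ with
\begin{equation}\label{E:heavy}
\mu\bigl(\{f\in X_g\mid f(a_g)\leq z_g\}\bigr)\geq e^{-o(g)}\mu(Q_g),\qquad
z_g:=0.749-1.99A(a_g/g).
\end{equation}
After passing to a subsequence, $a_g/g\to\alpha\in[0,1/2]$, and the profiles $(L_g,U_g)$ of $X_g$
converge weak-$*$ to a limit profile $(L,U)$.

We first verify \eqref{E:large}. Since $\mu(X_g)\leq5^{-N}\vol(X_g)$, it follows from
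\eqref{E:total} and \eqref{E:heavy} that $\vol(X_g)\geq4^{-N}e^{-o(g)}$. Let $\eps_g:=U_g-L_g$,
with its value at $0\in\ZZ_g$ changed to $1$. Then
\[
\int_\TT\log\eps_g\geq\frac2g\log\vol(X_g)\geq-\log4-o(1).
\]
For $s>0$, concavity gives $\log\eps_g\leq\log(\eps+s)+\eps_g/(\eps+s)-1$. Integrating and
letting $g\to\infty$, we get $\int\log(\eps+s)\geq-\log4$. Now let $s\to0$.

Next, by Proposition \ref{P:volume}, the left side of \eqref{E:heavy} is at least
$e^{-o(g)}W(X_g)$, and it is positive. Hence, for every $0<\theta<1$ and all large $g$, the
hypothesis of Lemma \ref{L:index} fails for $z=z_g$, for both $a\in\{a_g,g-a_g\}$ and both
$k\in\{2,3\}$. By Lemma \ref{L:limit}, the number $0.749-1.99A(\alpha)$ is admissible at
$\alpha$. This contradicts Proposition \ref{P:bound}.
\end{proof}

The nef divisors in $P_g$ form a convex set. Its boundary has measure zero, and its interior
consists of ample divisors. Thus Theorem \ref{T:explicit} gives the upper bound in
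Theorem \ref{T:main}.

\subsection{Non-nef divisors in every large genus}
For the lower bound we use two results from the literature. Recall from \cite{Fed} that an even
function $\varphi$ on an abelian group is \emph{F-nef} if
$\langle\varphi,\varphi;x\rangle\geq0$ for all quadruples $x$ of group elements with sum $0$.
\begin{enumerate}
\item For some $k$, there is an F-nef divisor $D_0$ on $\M_{0,k}$ with rational coefficients that
is not nef \cite{Ale0, Alep}.
\item There are a composition $(a_1,\dots,a_k)$ of an integer $m$ and an F-nef function
$\varphi\co\ZZ_m\to\QQ$ with $\varphi(0)=0$ such that $D_0$ is the divisor of the function
$I\mapsto\varphi(a_I)$ \cite[\S4]{FM}.
\end{enumerate}

\begin{lemma}\label{L:extension}
There is a continuous, non-negative, subadditive F-nef function $\Phi$ on $\TT$ with
$\Phi(j/m)=\varphi(j)$ for all $j\in\ZZ_m$.
\end{lemma}

\begin{proof}
Let $h\co\RR/m\ZZ\to\RR$ be the piecewise linear interpolation of $\varphi$. Let
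$h_0(t):=A(\{t\})$, where $\{t\}$ is the fractional part of $t$. Take $x_1,\dots,x_4\in\RR/m\ZZ$
with sum $0$. Put $p_i:=\{x_i\}$ and $p:=\sum p_i\in\{0,1,2,3\}$.

If $p=1$, choose an index $i$ with probability $p_i$, round $x_i$ up, and round the other entries
down. This expresses $\langle h,h;x\rangle$ as an average of values of
$\langle\varphi,\varphi;\cdot\rangle$, so it is non-negative. The same conclusion is clear for
$p=0$. Replacing $x$ by $-x$ gives it for $p=3$, and also for $p=2$ when some $p_i$ vanishes.

In the remaining case $p=2$, put $d:=\min_i\min\{p_i,1-p_i\}$. Moving two entries by $d$ in
opposite directions makes one of them an integer. Since $h$ is Lipschitz,
$\langle h,h;x\rangle\geq-2C_0d$ for an integer $C_0$ that depends only on $\varphi$.

By the formula for the standard function in \cite[\S3.1]{Fed} and continuity,
$\langle h_0,h_0;x\rangle$ equals $2d$ if $p=2$, and $0$ otherwise. Hence
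$\Phi(t):=h(mt)+C_0h_0(mt)$ is F-nef. An F-nef function on a finite abelian group is subadditive
\cite[\S3.1]{Fed}, so $\Phi$ is subadditive by continuity. Finally, $2\Phi(t)\geq\Phi(0)=0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main}]
For $\eta>0$, let $Y_g\subset\RR^N$ be the translate of the cube $\eta[3,4]^N$ by the function
$i\mapsto\Phi(i/g)$. Then $Y_g\subset\F_g\cap[0,M]^N$, where $M:=\max\Phi+4\eta$.

Choose compositions $(n_1,\dots,n_k)$ of $g$ with $n_j/g\to a_j/m$. For $f\in Y_g$, the pullback
of $\DD(f)$ under the corresponding attaching morphism $\M_{0,k}\to\M_{0,g}$ is the divisor of
the function $I\mapsto f(n_I)$. For large $g$, this function is within $5\eta$ of
$I\mapsto\varphi(a_I)$. The nef cone of $\M_{0,k}$ is closed, so we can fix $\eta$ such that none
of these pullbacks is nef. Then no divisor in $P_g$ with $b_0>0$ and $f\in M^{-1}Y_g$ is nef.
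Since $\mu(Q_g)\leq1$, these divisors occupy a proportion of $P_g$ that is at least
\[
\mu(M^{-1}Y_g)\geq6^{-(N+1)}(\eta/M)^N\geq e^{-Cg}.\qedhere
\]
\end{proof}

\subsection{An application to line bundles}
Theorem \ref{T:main} can be restated as a count.

\begin{corollary}
Consider the F-nef classes $a\lambda-\sum b_i\delta_i$ on $\M_g$ with integer coefficients and
$a\leq H$. As $H\to\infty$, the proportion of ample classes among them tends to a limit $r_g$,
and $1-e^{-cg}\leq r_g\leq1-e^{-Cg}$ for all sufficiently large $g$.
\end{corollary}

\begin{proof}
The parts of the F-nef cone and of the ample cone with $a\leq1$ are bounded convex sets. The
numbers of lattice points in their dilates are therefore asymptotic to the volumes of these
dilates. The ratio of the two volumes is $\vol(P_g\cap\Amp(\M_g))/\vol(P_g)$.
\end{proof}

\end{document}
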